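\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CZ}{Calder\'on--Zygmund}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\vfN}{\breve{X}}
\newcommand{\dist}{\varrho}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Riesz transforms without heat kernel estimates]{Riesz transforms on solvable extensions of stratified groups without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E30, 42B20, 42B30}
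\keywords{Riesz transform, sub-Laplacian, solvable group, fundamental solution, resolvent, Hardy space}

\begin{abstract}
Let $\Delta$ be the natural left-invariant sub-Laplacian on $G = N \rtimes \mathbb{R}$, the extension of a stratified group $N$ by its dilations. We give a short proof of the theorem of Martini and Vallarino on the weak type $(1,1)$, $L^p$ and Hardy space bounds for the Riesz transforms $Y\Delta^{-1/2}$ and $Y\Delta^{-1}Z$. Both transforms are treated, at all scales and in all horizontal directions, by a single identity for the derivatives of the resolvent of $\Delta$. The identity comes from averaging over circles a homogeneous function on the stratified group $N \times \mathbb{R}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G = N \rtimes \RR$ be the extension of a stratified group $N$ by its one-parameter group of dilations. We write points of $G$ as $(z,u)$ and form Lebesgue spaces with the right Haar measure $\mathrm{d}\mu = \mathrm{d}z \di u$. A basis $\vfN_1,\dots,\vfN_q$ of the first layer of $N$ determines the left-invariant vector fields and the sub-Laplacian
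\begin{equation}\label{eq:fields}
X_0 = \partial_u, \qquad X_j = e^u \vfN_j \quad (1 \leq j \leq q), \qquad \Delta = -\sum_{j=0}^q X_j^2
\end{equation}
on $G$. Real linear combinations of $X_0,\dots,X_q$ will be called \emph{horizontal fields}.

Although $G$ has exponential growth, it carries a \CZ\ theory in the sense of Hebisch and Steger \cite{HS}, with an associated atomic Hardy space $H^1(G)$ and dual space $BMO(G)$ \cite{MOV,V}. Our purpose is to give a simple proof of the following result of Martini and Vallarino \cite[Theorem 1.1]{MV}.

\begin{thm}\label{thm:main}
For all horizontal fields $Y$ and $Z$, the following maps are bounded.
\begin{enumerate}[label=(\roman*)]
\item\label{en:first} $Y\Delta^{-1/2}$, from $L^1(G)$ to $L^{1,\infty}(G)$, from $H^1(G)$ to $L^1(G)$, and from $L^p(G)$ to itself when $1<p\leq 2$.
\item\label{en:second} $Y\Delta^{-1}Z$, from $L^1(G)$ to $L^{1,\infty}(G)$, from $H^1(G)$ to $L^1(G)$, from $L^\infty(G)$ to $BMO(G)$, and from $L^p(G)$ to itself when $1<p<\infty$.
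\end{enumerate}
\end{thm}

The meaning of the two operators is recalled in Section \ref{ss:def}.

For abelian $N$, much of the theorem goes back to \cite{GQS,GS,HS,Sj,SV}. The proof for general $N$ in \cite{MV} rests on an oscillatory integral formula linking the heat kernels of $G$ and $N$. This formula gives weighted estimates of derivatives of the heat kernel for large time, which are complemented by Gaussian bounds for small time. For part \ref{en:second} one must also distinguish cases according to the directions of $Y$ and $Z$, and find cancellations in the time integral when $X_0$ is involved.

Some of the conclusions are now accessible by other means. Martini \cite{M}, for abelian $N$, and Martini and Plewa \cite{MP}, in general, showed that $Y\Delta^{-1/2}$ is bounded on $L^p(G)$ for $p>2$ as well, which implies the $L^p$ bounds in \ref{en:second}. The argument of \cite{MP} uses the heat kernel estimates of \cite{MV}, Bessel functions and an operator-valued multiplier theorem. The obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, in the general form due to Chen, Jiang, Li and Li \cite{CJLL}, yields the weak type and $L^p$ bounds in \ref{en:first} with no kernel estimates at all. Neither approach provides the Hardy space bound in \ref{en:first} or the endpoint bounds in \ref{en:second}, and we know of no proof of these for general $N$ other than that of \cite{MV}. The recent Hardy space bound on Damek--Ricci spaces \cite{BL} also depends on heat kernel estimates, proved in \cite{LM}.

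We keep the singular integral criterion of \cite{HS,MOV}, which is quoted in \cite{MV} too, and replace the whole of the heat kernel analysis. The starting point is that, if $r = e^u$, then
\[
\Delta = -r^2 \Bigl( \partial_r^2 + r^{-1} \partial_r + \sum_{j=1}^q \vfN_j^2 \Bigr).
\]
Up to the factor $r^2$, this is the sub-Laplacian of the stratified group $N \times \RR^2$, acting on functions that are radial in $\RR^2$. That operator has a homogeneous fundamental solution \cite{F}. By averaging one of its derivatives over circles we get a kernel $\gamma$ on $G$ that recovers $Yf$ from $\Delta f$, and homogeneity is all that is needed to estimate $\gamma$. Cutting $\gamma$ off at scale $t$ gives
\begin{equation}\label{eq:intro}
tY(I+t^2\Delta)^{-1} = T(a_t) + T(b_t)(I+t^2\Delta)^{-1} \qquad (t>0),
\end{equation}
where $T(a_t)$ and $T(b_t)$ are convolution operators whose kernels are uniformly bounded in $L^1(G)$ and supported in the ball of radius $6t$. Part \ref{en:first} follows on multiplying \eqref{eq:intro} on the right by a second resolvent, and part \ref{en:second} on multiplying it by $tZ$. The only property of the heat kernel that we use is that it is a probability density.

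Several ingredients have precedents. Reading a half-line variable as a radius is the basic device of axially symmetric potential theory \cite{W}. The closest instance is in the work of Benguria, Frank and Loss \cite[Section 2]{BFL}, who obtain the Green function of the Hardy operator on a Euclidean half-space as a circular average, and who credit Beckner with a related idea. After a conjugation, theirs is our lifting for abelian $N$. Second-order Riesz transforms were studied through a fundamental solution in \cite{GQS,GS}, with the help of radial symmetry on $G$. Truncation of a fundamental solution is the classical way to build a parametrix. Subordination to the resolvent is used in \cite{MP}, and the sharing of two derivatives between two convolution factors is done in \cite{MV} with heat kernels. What we add is the lifting for general $N$ and the derivation of the entire theorem from \eqref{eq:intro}.

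\bigskip

Section \ref{s:prelim} contains the background material and the construction of cutoff functions. The identity \eqref{eq:intro} is established in Section \ref{s:resolvent}, and Theorem \ref{thm:main} is deduced from it in Section \ref{s:riesz}.

\bigskip

We write $A \lesssim B$ for $A \leq CB$, and $A \sim B$ for a two-sided bound. The constant $C$ may depend on the group and on the vector fields and derivatives involved, but never on scale parameters such as $t$ and $n$. All kernels are real-valued.

\section{Preliminaries}\label{s:prelim}

\subsection{The group and its convolution operators}

Let $(\delta_s)_{s>0}$ be the dilations of $N$, let $Q \geq 1$ be its homogeneous dimension, and let $|z|_N$ be the Carnot--Carath\'eodory distance of $z \in N$ from the identity. As $|\delta_s z|_N = s|z|_N$, a ball of radius $s$ in $N$ has measure $Cs^Q$, and
\begin{equation}\label{eq:Nint}
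\int_N (s+|z|_N)^{-Q-l} \di z = C_l \, s^{-l} \qquad (s,l>0).
\end{equation}

The product on $G$ is $(z,u)(z',u') = (z \cdot \delta_{e^u} z', u+u')$, and we denote the identity by $0_G$. Inversion carries $\mu$ to $m\mu$, where $m(z,u) = e^{-Qu}$. Horizontal fields are skew-symmetric with respect to $\mu$. For $k,k' \in L^1(G)$ we set
\begin{gather*}
T(k)f(x) = \int_G f(xy) \, k(y) \di\mu(y), \\
k*k'(x) = \int_G k(xy^{-1}) \, k'(y) \di\mu(y), \qquad k^*(x) = m(x) \, k(x^{-1}).
\end{gather*}
Then $T(k)$ has norm at most $\|k\|_1$ on $L^2(G)$, and
\[
T(k)T(k') = T(k*k'), \qquad T(k)^* = T(k^*).
\]
If $f \in C_c^\infty(G)$, then $T(k)f$ is continuous and its value at $0_G$ is $\int_G fk \di\mu$. If $Y$ is a horizontal field and the distributional derivative $Yk$ belongs to $L^1(G)$, then left-invariance and skew-symmetry give
\begin{equation}\label{eq:rules}
Y(k'*k) = k'*Yk, \qquad T(k)Yf = -T(Yk)f \quad (f \in C_c^\infty(G)).
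\end{equation}

\subsection{Sub-Riemannian distance and cutoff functions}

Let $\dist$ be the Carnot--Carath\'eodory distance defined by $X_0,\dots,X_q$, and put $|x|_\dist = \dist(x,0_G)$. We shall measure kernels at scale $t>0$ by the norm
\[
\|k\|_{(t)} = \int_G |k(x)| \, (1+|x|_\dist/t) \di\mu(x).
\]
Since $|xy|_\dist \leq |x|_\dist+|y|_\dist$ and $|x^{-1}|_\dist = |x|_\dist$,
\begin{equation}\label{eq:algebra}
\|k*k'\|_{(t)} \leq \|k\|_{(t)} \|k'\|_{(t)}, \qquad \|k^*\|_{(t)} = \|k\|_{(t)}.
\end{equation}

In place of balls we use the boxes
\[
B_t = \{ (z,u) \in G : |u| \leq t, \ |z|_N \leq te^{2t} \}.
\]
The factorisation $(z,u) = (0,2t)(\delta_{e^{-2t}}z,0)(0,u-2t)$ and the evident inequalities $|(z,0)|_\dist \leq |z|_N$ and $|(0,u)|_\dist \leq |u|$ show that
\begin{equation}\label{eq:box}
|x|_\dist \leq 6t \qquad (x \in B_t).
\end{equation}
For a finite sequence $\alpha = (j_1,\dots,j_n)$ in $\{0,\dots,q\}$, let $X^\alpha = X_{j_1} \cdots X_{j_n}$ and $|\alpha| = n$.

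\begin{lem}\label{lem:cutoff}
There are functions $\chi_t \in C_c^\infty(G)$, depending smoothly on $t>0$, such that $0 \leq \chi_t \leq 1$, $\chi_t = 1$ on $B_{t/2}$, $\chi_t = 0$ outside $B_t$, and $\|X^\alpha \chi_t\|_\infty \lesssim t^{-|\alpha|}$ for every $\alpha$.
\end{lem}
\begin{proof}
Take smooth functions $\phi : \RR \to [0,1]$ and $\psi : N \to [0,1]$, each supported in the unit ball and equal to $1$ near the closed ball of radius $1/2$, and define
\[
\chi_t(z,u) = \phi(u/t) \, \psi(\delta_{e^{-2t}/t} z).
\]
Only the derivative bounds need checking. Let $l$ be the number of nonzero entries of $\alpha$. The case $l=0$ is clear. If $l \geq 1$, then $X^\alpha\chi_t$ is a linear combination, with coefficients independent of $t$, of the functions
\[
t^{-i} \phi^{(i)}(u/t) \, (e^{u-2t}/t)^l \, (W\psi)(\delta_{e^{-2t}/t} z), \qquad 0 \leq i \leq |\alpha|-l,
\]
where $W$ is a product of $l$ of the fields $\vfN_j$. As $u \leq t$ on their supports, these functions are bounded by $Ct^{-i-l}e^{-t} \lesssim t^{-|\alpha|}$.
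\end{proof}

\subsection{\CZ\ theory and Hardy spaces}

The spaces $H^1(G)$ and $BMO(G)$ are defined in \cite[Section 3]{MOV}; see \cite{HS,V} for abelian $N$. They enter our argument only through the duality $BMO(G) = H^1(G)^*$ and the following special case of \cite[Theorem 1.2]{HS} and \cite[Theorems 3.2 and 3.8]{MOV}. This result concerns the metric measure space $(G,\dist,\mu)$ and does not involve $\Delta$.

\begin{thm}\label{thm:CZ}
Let $U$ be a bounded operator on $L^2(G)$ which is the strongly convergent sum of integral operators with kernels $K_n$, $n \in \ZZ$. Suppose that, for all $n \in \ZZ$ and $y,y' \in G$,
\begin{gather*}
\int_G |K_n(x,y)| \, (1+2^{-n}\dist(x,y)) \di\mu(x) \leq C, \\
\int_G |K_n(x,y)-K_n(x,y')| \di\mu(x) \leq C \, 2^{-n} \dist(y,y').
\end{gather*}
Then $U$ maps $L^1(G)$ to $L^{1,\infty}(G)$, $H^1(G)$ to $L^1(G)$, and $L^p(G)$ to itself for $1<p\leq 2$, boundedly.
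\end{thm}

\begin{cor}\label{cor:CZ}
The same conclusions hold if $U = \sum_{n \in \ZZ} T(k_n)$ strongly on $L^2(G)$, where the functions $k_n$ and their distributional derivatives satisfy
\begin{equation}\label{eq:CZ}
\|k_n\|_{(2^n)} \lesssim 1, \qquad \|X_j k_n\|_1 \lesssim 2^{-n} \quad (0 \leq j \leq q).
\end{equation}
\end{cor}
\begin{proof}
The integral kernel of $T(k_n)$ is $m(x) k_n(x^{-1}y)$. After the substitution $x \mapsto x^{-1}$, the first integral in Theorem \ref{thm:CZ} equals $\|k_n\|_{(2^n)}$, and the second is controlled by the standard inequality
\[
\int_G |k(xy)-k(xy')| \di\mu(x) \leq \dist(y,y') \sum_{j=0}^q \|X_j k\|_1.
\]
For smooth $k$, this follows by integrating along horizontal curves from $y$ to $y'$ and using the right-invariance of $\mu$. For general $k$, apply it to $\eta*k$, where $\eta \in C_c^\infty(G)$ runs through an approximate identity, and use \eqref{eq:rules}.
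\end{proof}

\section{Resolvent estimates for the \texorpdfstring{sub-Laplacian $\Delta$}{sub-Laplacian}}\label{s:resolvent}

\subsection{The sub-Laplacian and its resolvent}

We use two facts that hold for sub-Laplacians on all connected Lie groups (see \cite{VSC} and \cite[Section 4.1]{MOV}): $\Delta$ is essentially self-adjoint on $C_c^\infty(G)$, and $e^{-s\Delta} = T(h_s)$ for a probability density $h_s$. Since $\langle \Delta f,f \rangle = \sum_j \|X_j f\|_2^2$ on $C_c^\infty(G)$, the first fact implies that
\begin{equation}\label{eq:energy}
\|Yf\|_2 \lesssim \|\Delta^{1/2} f\|_2
\end{equation}
for every horizontal field $Y$ and every $f$ in the domain of $\Delta^{1/2}$. By the second,
\[
P_t := (I+t^2\Delta)^{-1} = T(p_t), \qquad\text{where}\quad p_t = t^{-2} \int_0^\infty e^{-s/t^2} h_s \di s
\]
is a probability density, and $t \mapsto p_t$ is continuous from $(0,\infty)$ to $L^1(G)$.

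\begin{lem}\label{lem:moment}
$\|p_t\|_{(t)} \lesssim 1$ for all $t>0$.
\end{lem}
\begin{proof}
Let $r>0$. Evaluating $\chi_r = P_t(\chi_r + t^2\Delta\chi_r)$ at $0_G$, and using \eqref{eq:box} and Lemma \ref{lem:cutoff}, we find that
\[
\int_{|x|_\dist > 6r} p_t \di\mu \leq \int_G (1-\chi_r) \, p_t \di\mu = t^2 \int_G (\Delta\chi_r) \, p_t \di\mu \lesssim t^2/r^2.
\]
Therefore $\int_G |x|_\dist \, p_t(x) \di\mu(x) \lesssim \int_0^\infty \min\{1,t^2/r^2\} \di r = 2t$.
\end{proof}

\subsection{Lifting to a stratified group}

For the rest of this section, fix a horizontal field $Y = \sum_{j=0}^q c_j X_j$.

The direct product $N \times \CC$, with points $(z,w)$, $w = w_1+iw_2$, and dilations $(z,w) \mapsto (\delta_s z,sw)$, is a stratified group of homogeneous dimension $Q+2 > 2$. Its sub-Laplacian is
\[
\LL = -\partial_{w_1}^2 - \partial_{w_2}^2 - \sum_{j=1}^q \vfN_j^2.
\]
By Folland's theorem \cite[Theorem 2.1]{F}, there is a real function $\Gamma$ on $N \times \CC$, smooth away from the origin and homogeneous of degree $-Q$, such that $F(0) = \int \Gamma \, \LL F$ for all $F \in C_c^\infty(N \times \CC)$.

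Let $V$ be the \emph{right}-invariant vector field on $N \times \CC$ that agrees at the origin with $c_0\partial_{w_1} + \sum_{j=1}^q c_j \vfN_j$. The function $E = -V\Gamma$ is smooth away from the origin and homogeneous of degree $-Q-1$, hence locally integrable. As $V$ commutes with $\LL$,
\begin{equation}\label{eq:E}
VF(0) = \int_{N \times \CC} \Gamma \, V\LL F = \int_{N \times \CC} E \, \LL F \qquad (F \in C_c^\infty(N \times \CC)).
\end{equation}
The origin does not contribute to the integration by parts, because removing it with a cutoff at scale $\varepsilon$ produces an error $O(\varepsilon^{-1}\varepsilon^{-Q}\varepsilon^{Q+2}) = O(\varepsilon)$. We define
\[
\gamma(z,u) = \int_{-\pi}^{\pi} E(z,e^{u+i\theta}-1) \di\theta.
\]
This function is locally integrable on $G$ and smooth away from $0_G$.

\begin{prp}\label{prp:gamma}
For all $f \in C_c^\infty(G)$,
\begin{equation}\label{eq:repr}
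Yf(0_G) = \int_G \gamma \, \Delta f \di\mu;
\end{equation}
in particular $\Delta\gamma = 0$ away from $0_G$. Moreover, for every $\alpha$ and all $t>0$,
\begin{equation}\label{eq:shell}
\int_{B_{2t} \setminus B_t} |X^\alpha\gamma| \di\mu \lesssim t^{1-|\alpha|}.
\end{equation}
\end{prp}
\begin{proof}
The function $F(z,w) = f(z,\log|1+w|)$ vanishes for $w$ near $-1$, so it belongs to $C_c^\infty(N \times \CC)$, and $VF(0) = Yf(0_G)$. In the coordinates $w = e^{u+i\theta}-1$ we have
\[
\LL F = e^{-2u} \Delta f, \qquad \mathrm{d}w_1 \di w_2 = e^{2u} \di u \di\theta.
\]
The exponential factors cancel, and \eqref{eq:E} becomes \eqref{eq:repr}.

For fixed $\theta$, the fields $X_0$ and $X_j$ ($j \geq 1$) act on functions of $(z,w)$ as $e^u(\cos\theta \, \partial_{w_1} + \sin\theta \, \partial_{w_2})$ and $e^u\vfN_j$. So each differentiation under the integral defining $\gamma$ either lowers the degree of homogeneity by one and brings a factor $e^u$, or falls on a power of $e^u$ and brings a constant. With $D = |z|_N + |e^{u+i\theta}-1|$, it follows that
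\begin{equation}\label{eq:pointwise}
|\gamma| \lesssim \int_{-\pi}^{\pi} \frac{\mathrm{d}\theta}{D^{Q+1}}, \qquad
|X^\alpha\gamma| \lesssim \sum_{l=1}^{|\alpha|} \int_{-\pi}^{\pi} \Bigl( \frac{e^u}{D} \Bigr)^{l} \frac{\mathrm{d}\theta}{D^{Q+1}} \quad (|\alpha| \geq 1).
\end{equation}

Suppose that $t \leq 1$. On $B_{2t} \setminus B_t$ we have $t < |z|_N+|u| \lesssim 1$ and
\[
|e^{u+i\theta}-1|^2 = (e^u-1)^2 + 4e^u\sin^2(\theta/2) \sim u^2+\theta^2,
\]
so $t+|\theta| \lesssim D \lesssim 1$. Hence, on that set,
\[
|X^\alpha\gamma| \lesssim \int_\RR (t+|\theta|)^{-Q-1-|\alpha|} \di\theta \lesssim t^{-Q-|\alpha|}.
\]
Since $\mu(B_{2t}) \lesssim t^{Q+1}$, this gives \eqref{eq:shell}.

Suppose that $t \geq 1$. Outside $B_1$, either $|u|>1$, in which case $|e^u-1| \gtrsim 1+e^u$, or else $|u| \leq 1$ and $|z|_N > 1$. In both cases $D \gtrsim 1+e^u+|z|_N$. Thus, outside $B_1$,
\[
|\gamma| \lesssim (1+|z|_N)^{-Q-1}, \qquad |X^\alpha\gamma| \lesssim e^u (1+e^u+|z|_N)^{-Q-2} \quad (|\alpha| \geq 1).
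\]
Integrating the first bound over $N \times [-2t,2t]$ gives \eqref{eq:shell} for $|\alpha|=0$. If $|\alpha| \geq 1$, we note that a point outside $B_t$ satisfies either $|u|>t$, or $|u| \leq t$ and $|z|_N > e^{2t}$. So, by \eqref{eq:Nint},
\begin{equation}\label{eq:tail}
\int_{G \setminus B_t} |X^\alpha\gamma| \di\mu \lesssim \int_{|u|>t} \frac{e^u \di u}{(1+e^u)^2} + e^{-4t} \int_{-t}^{t} e^u \di u \lesssim e^{-t},
\end{equation}
which is stronger than \eqref{eq:shell}.
\end{proof}

\subsection{Weighted \texorpdfstring{$L^1$}{L1}-estimates of resolvent derivatives}

We now split $\gamma$ at scale $t$ and move $\Delta$ onto the outer piece. Define
\[
a_t = t^{-1}\chi_t\gamma, \qquad b_t = t \, \Delta\bigl((1-\chi_t)\gamma\bigr) - a_t.
\]

\begin{prp}\label{prp:key}
For all $t>0$ we have $\|a_t\|_{(t)} + \|b_t\|_{(t)} \lesssim 1$ and, on $L^2(G)$,
\begin{equation}\label{eq:key}
tYP_t = T(a_t) + T(b_t)P_t.
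\end{equation}
\end{prp}
\begin{proof}
Summing \eqref{eq:shell} over the scales $t/2, t/4, \dots$ gives $\int_{B_t} |\gamma| \di\mu \lesssim t$, whence $\|a_t\|_1 \lesssim 1$. Since $\Delta\gamma = 0$ away from $0_G$,
\[
\Delta\bigl((1-\chi_t)\gamma\bigr) = -\gamma \, \Delta\chi_t + 2\sum_{j=0}^q (X_j\chi_t)(X_j\gamma).
\]
This function vanishes outside $B_t \setminus B_{t/2}$, and its $L^1$-norm is $O(t^{-1})$ by Lemma \ref{lem:cutoff} and \eqref{eq:shell}. Hence $\|b_t\|_1 \lesssim 1$. Both $a_t$ and $b_t$ are supported in $B_t$, so the weighted bounds follow from \eqref{eq:box}.

Let $f \in C_c^\infty(G)$. As $(1-\chi_t)\gamma$ is smooth on $G$, we may integrate by parts in \eqref{eq:repr} to get
\begin{align*}
tYf(0_G) &= t\int_G \chi_t\gamma \, \Delta f \di\mu + t\int_G f \, \Delta\bigl((1-\chi_t)\gamma\bigr) \di\mu \\
&= \int_G (f+t^2\Delta f) \, a_t \di\mu + \int_G f \, b_t \di\mu.
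\end{align*}
Applied to the left translates of $f$, this reads
\[
tYf = T(a_t)(I+t^2\Delta)f + T(b_t)f.
\]
By essential self-adjointness and \eqref{eq:energy}, the last identity extends to the domain of $\Delta$, which is the range of $P_t$. This proves \eqref{eq:key}.
\end{proof}

\begin{cor}\label{cor:gradient}
The kernel $\sigma_t = a_t + b_t*p_t$ satisfies $tYP_t = T(\sigma_t)$ and, in the sense of distributions, $tYp_t = \sigma_t^*$. Moreover
\[
\|\sigma_t\|_{(t)} = t \, \|Yp_t\|_{(t)} \lesssim 1 \qquad (t>0).
\]
\end{cor}
\begin{proof}
The first identity is \eqref{eq:key}. Taking adjoints gives $tP_tYf = -T(\sigma_t^*)f$ for $f \in C_c^\infty(G)$. At $0_G$ this says that $t\int_G p_t \, Yf \di\mu = -\int_G \sigma_t^* f \di\mu$, which is the second identity. The estimate follows from \eqref{eq:algebra}, Lemma \ref{lem:moment} and Proposition \ref{prp:key}.
\end{proof}

\section{Riesz transforms}\label{s:riesz}

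\subsection{Definition of the Riesz transforms}\label{ss:def}

If $f \in L^2(G)$ and $\Delta f = 0$, then $\partial_u f = 0$ by \eqref{eq:energy}, and so $f=0$. Hence $\Delta$ is injective and $\Delta^{1/2}$ has dense range. By \eqref{eq:energy} again, for each horizontal field $Y$ there is a unique bounded operator $R_Y$ on $L^2(G)$ such that $Y = R_Y\Delta^{1/2}$ on the domain of $\Delta^{1/2}$. As in \cite{MV}, the operators in Theorem \ref{thm:main} are
\[
Y\Delta^{-1/2} := R_Y, \qquad Y\Delta^{-1}Z := -R_YR_Z^*.
\]

\begin{lem}\label{lem:spectral}
Let $S_t = t\Delta^{1/2}P_t$, and let $Y,Z$ be horizontal fields.
\begin{enumerate}[label=(\roman*)]
\item\label{en:identities} We have $tYP_t = R_YS_t$ and, on $C_c^\infty(G)$,
\[
tP_tZ = -S_tR_Z^*, \qquad t^2YP_tZ = -R_Y(I-P_t)R_Z^*.
\]
\item\label{en:limits} In the strong operator topology, $P_t \to I$ and $S_t \to 0$ as $t \to 0$, while $P_t \to 0$ and $S_t \to 0$ as $t \to \infty$. In the same topology, $\frac{4}{\pi} \int_\varepsilon^M S_tP_t \, \frac{\mathrm{d}t}{t} \to I$ as $\varepsilon \to 0$ and $M \to \infty$.
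\end{enumerate}
\end{lem}
\begin{proof}
The first identity in \ref{en:identities} holds by the definition of $R_Y$, and the second is its adjoint, with $Z$ in place of $Y$. The third follows by applying $tY = tR_Y\Delta^{1/2}$ to the second, since $t\Delta^{1/2}S_t = I-P_t$. For \ref{en:limits}, recall that $\Delta$ is injective and $\int_0^\infty (1+s^2)^{-2} \di s = \pi/4$. In each case the spectral multipliers are uniformly bounded and converge pointwise on $(0,\infty)$ to the stated limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\gamma$, $a_t$, $b_t$ and $\sigma_t$ be the kernels associated with $Y$ in Section \ref{s:resolvent}.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{en:first}]
The maps $t \mapsto a_t$ and $t \mapsto b_t$ are continuous in $L^1(G)$ by dominated convergence, hence so is $t \mapsto \sigma_t*p_t$. Put
\[
k_n = \frac{4}{\pi} \int_{2^n}^{2^{n+1}} \sigma_t*p_t \, \frac{\mathrm{d}t}{t}.
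\]
Since $T(\sigma_t*p_t) = tYP_t^2 = R_YS_tP_t$, Lemma \ref{lem:spectral} shows that $R_Y = \sum_{n \in \ZZ} T(k_n)$ strongly. By \eqref{eq:rules}, \eqref{eq:algebra}, Lemma \ref{lem:moment} and Corollary \ref{cor:gradient}, the last applied to both $Y$ and $X_j$,
\[
\|\sigma_t*p_t\|_{(t)} \lesssim 1, \qquad \|X_j(\sigma_t*p_t)\|_1 \leq \|\sigma_t\|_1 \|X_jp_t\|_1 \lesssim t^{-1}.
\]
Integration over $[2^n,2^{n+1}]$ gives \eqref{eq:CZ}, and Corollary \ref{cor:CZ} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{en:second}]
Multiply \eqref{eq:key} on the right by $tZ$. By Lemma \ref{lem:spectral}\ref{en:identities}, the operator $T(\chi_t\gamma)Z = tT(a_t)Z$ agrees on $C_c^\infty(G)$ with the bounded operator
\[
U_t = -R_Y(I-P_t)R_Z^* + T(b_t)S_tR_Z^*.
\]
The operators $T(b_t)$ are uniformly bounded on $L^2(G)$. So, by Lemma \ref{lem:spectral}\ref{en:limits}, $U_t$ tends strongly to $0$ as $t \to 0$ and to $Y\Delta^{-1}Z$ as $t \to \infty$. In view of \eqref{eq:rules}, we obtain the strongly convergent expansion
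\[
Y\Delta^{-1}Z = \sum_{n \in \ZZ} (U_{2^{n+1}}-U_{2^n}) = \sum_{n \in \ZZ} T(k_n), \qquad k_n = -Z\bigl((\chi_{2^{n+1}}-\chi_{2^n})\gamma\bigr).
\]
The function $(\chi_{2t}-\chi_t)\gamma$ is smooth and vanishes outside $B_{2t} \setminus B_{t/2}$. The Leibniz rule, Lemma \ref{lem:cutoff} and \eqref{eq:shell} therefore give
\[
\bigl\| X^\alpha\bigl((\chi_{2t}-\chi_t)\gamma\bigr) \bigr\|_1 \lesssim t^{1-|\alpha|}.
\]
Take $t = 2^n$. The case $|\alpha|=1$, together with \eqref{eq:box}, yields the first condition in \eqref{eq:CZ}, and the case $|\alpha|=2$ yields the second. Corollary \ref{cor:CZ} now gives the bounds on $L^1(G)$, on $H^1(G)$ and on $L^p(G)$ for $1<p\leq 2$.

These bounds also hold for $Z\Delta^{-1}Y$, which is the adjoint of $Y\Delta^{-1}Z$. By duality, $Y\Delta^{-1}Z$ is bounded on $L^p(G)$ for $2<p<\infty$ and from $L^\infty(G)$ to $BMO(G)$.
\end{proof}

\begin{rem}
Let $f \in C_c^\infty(G)$. Letting $t \to \infty$ in $U_tf = T(\chi_t\gamma)Zf$ shows that
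\[
Y\Delta^{-1}Zf(x) = -\int_G f(xy) \, Z\gamma(y) \di\mu(y)
\]
for almost all $x$ outside the support of $f$. Thus \eqref{eq:tail} also recovers the integrability at infinity of the second-order kernels, proved in \cite{MV}. The heat kernel estimates of that paper, which have independent interest, are not reproved here.
\end{rem}

\end{document}
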